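\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Hyperbolic gaps and Lyapunov stability in a curved Sitnikov problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the curved Sitnikov problem a massless particle slides on a circle through the center of mass of an equal-mass binary. We determine the stability diagram of the equilibrium opposite to the center of mass, for every eccentricity. As the binary grows, elliptic intervals alternate with gaps, and all but finitely many gaps are nonempty intervals of hyperbolicity. No gap is closed when the primaries move on a circle, while closed gaps do occur for some eccentricities. We find the asymptotics of the endpoints, and we decide Lyapunov stability for every value of the parameters. The main step is a general theorem on Hill equations near a Newtonian collision, proved by means of the Stokes phenomenon.
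\end{abstract}

\maketitle

\section{Introduction}

\subsection{A curved Sitnikov problem}
Two primaries of equal mass revolve about their center of mass $P_0$ on orbits of size $r$ and eccentricity $\eps$. A massless particle is constrained to a unit circle through $P_0$, whose plane is orthogonal to the plane of the primaries and contains their line of apsides. The point $P_1$ of the circle opposite to $P_0$ is an equilibrium, and one of the primaries hits it when $r=r_*=2/(1+\eps)$.

This model is due to Franco-P\'erez, Gidea, Levi and P\'erez-Chavela \cite{FGLP}. They proved that $P_1$ is elliptic on infinitely many intervals of $r$ accumulating at $r_*$, and that between these intervals there are values at which $P_1$ is hyperbolic or parabolic. This leaves open whether $P_1$ ever becomes unstable near $r_*$, because the separating values could be isolated points at which the monodromy matrix is $\pm I$. It also leaves open the location of the intervals and the stability of $P_1$ for the nonlinear equation.

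We settle these questions for all $\eps\in[0,1)$ in Theorem~\ref{thm:sit}. After an initial interval of hyperbolicity, the range $(0,r_*)$ consists of elliptic intervals separated by gaps $[r_n^-,r_n^+]$, and $P_1$ is hyperbolic in the interior of each gap. All but finitely many gaps are \emph{open}, meaning that $r_n^-<r_n^+$, and all of them are open when $\eps=0$. The equilibrium is Lyapunov stable exactly on the elliptic intervals and at their right endpoints. The distance from the $n$-th gap to $r_*$ is asymptotic to an explicit multiple of $n^{-2}$, and the stable values of $r$ have a positive density at $r_*$.

One might expect every gap to be open for every $\eps$. Proposition~\ref{prop:sharp} shows that this is false. It also shows that for infinitely many eccentricities the stable values have density one. For these eccentricities the leading asymptotics of the trace cannot distinguish open gaps from closed ones.

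We deal with this difficulty in a general setting (Theorem~\ref{thm:gen}). If infinitely many gaps were closed, then continuation of the solutions around a complex collision time would give an analytic relation between two formal power series. We show that the Stokes phenomenon at that collision time excludes the relation. The theorem assumes analyticity, and Remark~\ref{rem:smooth} shows that its conclusion can fail under the $C^2$ hypotheses of \cite[Theorem 1]{FGLP}.

\subsection{Stability interchanges near collision}
The closing of a gap is the classical coexistence problem for Hill's equation \cite{MW}. In the classical Sitnikov problem, interchanges at the center of mass as $\eps\to1$ were studied by Mart\'inez Alfaro and Chiralt \cite{MC}, and the resonance tongues by Misquero \cite{Mi}. Sidorenko \cite{Sid} studied the alternation of stability along the vertical periodic orbits of the circular problem.

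Asymptotic formulas for Floquet multipliers as $\eps\to1$ were obtained for elliptic relative equilibria by Mart\'inez, Sam\`a and Sim\'o \cite{MSS}, assuming that certain connection coefficients do not vanish. Hu and Wu \cite{HW} have treated the vanishing cases for the four-dimensional Newtonian system. There the limit equation has a regular singular point, and the connection is given by convergent series. In our problem the singular point is irregular and the corresponding series diverge. Our tools are the Liouville--Green approximation \cite{Ol} and a variant of the Ramis--Sibuya argument for Gevrey expansions \cite{Ba}.

\subsection{Lyapunov stability}
Ortega \cite{Or} proved that linear stability implies stability for a nonlinear Hill equation whose leading nonlinear coefficient has constant sign. N\'u\~nez and Ortega \cite{NO} treated parabolic equilibria of such equations through a criterion of Sim\'o \cite{Si}. We follow their approach. At $P_1$ the cubic coefficient need not have constant sign, but a change of variable makes the quartic part of the Hamiltonian nonpositive.

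Section~\ref{sec:model} sets up the model. Section~\ref{sec:gen} contains the general theorem, and Section~\ref{sec:stab} applies it to $P_1$. The Appendix collects what we need from Floquet theory and from the stability theory of area-preserving maps.

\section{The curved Sitnikov problem}\label{sec:model}

\subsection{Description of the model}
The particle is at $(0,-\cos x,-\sin x)$, so that $P_1=(0,-1,0)$ corresponds to $x=0$, and $P_0=(0,1,0)$. We count time from the apocenter. The primaries are at
\[
P_0\mp\varrho\,(\sin\theta,\cos\theta,0),\qquad \varrho=r(1+\eps\cos u),\qquad u+\eps\sin u=t,
\]
where $0<r<r_*$. We allow either of the following choices of the polar angle:
\[
\theta=t,\qquad\text{or}\qquad \dot\theta=\frac{\sqrt{1-\eps^2}}{(1+\eps\cos u)^2},\quad\theta(0)=0 .
\]
The mass $m=m(r)$ of each primary may be any positive, nondecreasing, real analytic function on $(0,\infty)$. The equations displayed in \cite{FGLP} have $\theta=t$ and $m=1$. Exact Keplerian motion has the second choice of $\theta$ and $m=4r^3$. All our results hold for both.

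Put
\[
c=\cos\theta,\qquad b_\pm=\pm\varrho c-1,\qquad D_\pm^2=4+\varrho^2\mp4\varrho c .
\]
The numbers $D_\pm$ are the distances from the primaries to $P_1$. With $p=\dot x/m$, the motion of the particle has the Hamiltonian
\begin{equation}\label{eq:H}
H=\frac m2p^2-\sum_\pm\Big(D_\pm^2+4b_\pm\sin^2\frac x2\Big)^{-1/2}.
\end{equation}
It is even in $t$ and has period $T$, where $T=2\pi$ if $\eps>0$ and $T=\pi$ if $\eps=0$. The linearized equation at $P_1$ is
\begin{equation}\label{eq:lin}
\ddot x+a\,x=0,\qquad a=mA,\qquad A(\varrho,c)=\frac{b_+}{D_+^3}+\frac{b_-}{D_-^3}.
\end{equation}

\subsection{General properties}\label{sec:props}
The following monotonicity is stated for $\eps=0$ in \cite{FGLP}. It does not depend on the eccentricity.

\begin{Lemma}\label{lem:mono}
We have $\partial A/\partial\varrho>0$ for $0<\varrho<2$ and $|c|\le1$.
\end{Lemma}

\begin{proof}
Since $A$ is even in $c$, assume $c\ge0$. With $X=\varrho(3+2c^2)$ and $Y=2c(1+\varrho^2)$,
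\[
\frac{\partial A}{\partial\varrho}=\frac{X-Y}{D_+^5}+\frac{X+Y}{D_-^5}.
\]
This is positive if $X\ge Y$. Otherwise $3+2c^2\ge5c$ gives $1>X/Y\ge5\varrho/(2+2\varrho^2)$. Hence $\varrho<1/2$, and
\[
\frac{Y+X}{Y-X}\ge\frac{(1+2\varrho)(2+\varrho)}{(1-2\varrho)(2-\varrho)}>\Big(\frac{2+\varrho}{2-\varrho}\Big)^5\ge\Big(\frac{D_-}{D_+}\Big)^5 .
\]
The middle inequality is $\operatorname{artanh}(2\varrho)>4\operatorname{artanh}(\varrho/2)$, which holds by convexity.
\end{proof}

Let $\delta=2-r(1+\eps)$ be the least distance from a primary to $P_1$. Since $D_+^2=(2-\varrho)^2+8\varrho\sin^2(\theta/2)$, near $(t,\delta)=(0,0)$ we have
\begin{equation}\label{eq:near}
D_+^2=\delta^2+t^2k(t,\delta),\qquad k(0,0)=4\dot\theta(0)^2,
\end{equation}
with $k$ analytic, and $b_+=1$ at $(0,0)$. For $\delta=0$ there is no other collision during one period $T$.

\section{A general result on stability interchanges}\label{sec:gen}

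Consider Hill's equation
\begin{equation}\label{eq:hill}
\ddot x+a(t,\delta)x=0,\qquad a(t+T,\delta)=a(t,\delta),
\end{equation}
with monodromy matrix $M(\delta)$ and trace $\Delta(\delta)$. We assume:
\begin{itemize}
\item[(A1)] $a$ is real analytic on $(\mathbb R/T\mathbb Z)\times(-\delta_0,\delta_0)$, except at $(0,0)$;
\item[(A2)] near $(0,0)$ we have $a=b\,(\delta^2+t^2k)^{-3/2}+a_0$, where $a_0,b,k$ are real analytic in $(t,\delta)$, $b(0,0)>0$ and $k(0,0)>0$.
\end{itemize}
No symmetry in $t$ is required.

These hypotheses cover the analytic case of the model in \cite[Section 3]{FGLP}. There a particle on a curve ${\bf x}(s,\delta)$, parametrized by arc length, is attracted by a mass at ${\bf y}(t,\delta)$, and $s=0$ is an equilibrium. With ${\bf z}={\bf x}(0,\delta)-{\bf y}(t,\delta)$ one has $a=(1+{\bf z}\cdot{\bf x}_{ss})/|{\bf z}|^3$. So (A1) and (A2) hold if ${\bf x}$ and ${\bf y}$ are analytic, ${\bf z}$ vanishes only at $(0,0)$, $\dot{\bf y}(0,0)\ne0$, and $|{\bf z}|$ takes its minimum $|\delta|$ at $t=0$.

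Set
\[
B=\int_0^\infty\frac{ds}{(1+s^2)^{3/4}}=\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}},\qquad h_0=\frac{b(0,0)}{k(0,0)},\qquad L=2B\sqrt{h_0}.
\]

\begin{Theorem}\label{thm:gen}
Assume \textup{(A1)} and \textup{(A2)}. There are constants $\gamma\in[0,\pi/2)$ and $\phi\in\mathbb R$ such that
\begin{equation}\label{eq:trace}
\Delta(\delta)=\frac{2}{\cos\gamma}\cos\Big(\frac L{\sqrt\delta}-\phi\Big)+o(1)\qquad\text{as }\delta\downarrow0 .
\end{equation}
Moreover, there is a strictly decreasing sequence
\[
\delta_{n_0}^->\delta_{n_0}^+>\delta_{n_0+1}^->\delta_{n_0+1}^+>\cdots\to0,
\qquad \frac{L}{\sqrt{\delta_n^\pm}}=n\pi+\phi\pm\gamma+o(1),
\]
such that \eqref{eq:hill} is hyperbolic for $\delta\in(\delta_n^+,\delta_n^-)$ and elliptic for $\delta\in(\delta_{n+1}^-,\delta_n^+)$. In particular, all gaps close to $\delta=0$ are open, even when $\gamma=0$.
\end{Theorem}

\begin{Remark}\label{rem:smooth}
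Uniform $C^2$ bounds are not enough to produce hyperbolicity. Let ${\bf x}(s)=(0,0,s)$ for $|s|\le1$. Fix a small $\kappa>0$, and for $0<\delta\le\kappa$ put
\[
{\bf y}_0=(\delta+\kappa-\kappa\cos2\pi t,\ \kappa\sin2\pi t,\ 0),\qquad R=|{\bf y}_0|^{3/4},\qquad {\bf y}=(1-R^3\ddot R)^{-1/3}{\bf y}_0 .
\]
We have $\partial_t^j(R^3\ddot R)=O(\kappa^{2+j}|{\bf y}_0|^{1-j})$. Hence ${\bf y}$ is bounded in $C^2$ uniformly in $\delta$, and the even function $|{\bf y}|$ has a nondegenerate global minimum at $t=0$, which tends to zero with $\delta$. So the hypotheses of \cite[Theorem 1]{FGLP} hold. But $a=|{\bf y}|^{-3}=R^{-4}-\ddot R/R$, and for every $\delta$ the linearized equation has the two independent bounded solutions $R\exp(\pm i\int R^{-2}dt)$.
\end{Remark}

To prove the theorem we first simplify the equation near $t=0$. Take $\xi=t\sqrt{k}/h_0$ as the independent variable, $\psi=\xi_t^{1/2}x$ as the unknown, and $\delta/h_0$ as the parameter. This change preserves Wronskians. Renaming the new variable and parameter $t$ and $\delta$, we have $L=2B$, and the equation for $|t|\le\eta$ is the first of
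\begin{align}
\psi''&=(-hD^{-3}+g)\psi,\label{eq:att}\\
\psi''&=(hD^{-3}+g)\psi,\qquad\qquad D=\sqrt{t^2+\delta^2}.\label{eq:rep}
\end{align}
Here $h$ and $g$ are holomorphic near $\{|t|\le\eta\}\times\{0\}\subset\mathbb C^2$ and real for real arguments, and $h(0,0)=1$. Continuation around either branch point $t=\pm i\delta$ interchanges \eqref{eq:att} and \eqref{eq:rep}. We call \emph{reflected equations} those obtained by replacing $t$ with $-t$; they have the same form.

Let $N_-(\delta)$ and $N_+(\delta)$ be the transfer matrices of \eqref{eq:att} and \eqref{eq:rep} from $-\eta$ to $\eta$. Then $M$ is conjugate to $EN_-$, where $E(\delta)$ is the transfer matrix over the rest of the period. The matrix $E$ is holomorphic at $\delta=0$, real for real $\delta$, and has determinant one.

Write $V=hD^{-3}+g$. We fix $\eta\le1/16$ small and $K$ large, so that $V>0$ for real $|t|\le\eta$ and small real $\delta\ne0$, and
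\begin{equation}\label{eq:V}
|t^3V(\pm t,\delta)-1|\le\tfrac1{10}\qquad\text{for }\delta\in\mathbb C,\quad K|\delta|\le t\le\eta .
\end{equation}
In this section $c,C$ denote positive constants, and \emph{exponentially small} means $O(e^{-c/\sqrt{|\delta|}})$ for some $c>0$.

For $\delta=0$ the point $t=0$ is an irregular singular point, of rank one in the variable $t^{-1/2}$. By \cite[Chapter 7]{Ol}, equations \eqref{eq:att} and \eqref{eq:rep} with $D=t$ have, respectively, solutions
\[
\chi_*\sim t^{3/4}e^{-2i/\sqrt t}\quad(t\downarrow0),\qquad\qquad \psi_*\sim t^{3/4}e^{-2/\sqrt t}\quad(t\to0,\ |\arg t|\le\pi).
\]
These relations may be differentiated, and on any one of these rays they determine the solution. We have $\psi_*(\eta)>0$, since $V>0$. The corresponding solutions of the reflected equations are denoted by $\tilde\chi_*$ and $\tilde\psi_*$.

We use two solutions of \eqref{eq:rep} for complex $\delta$.
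\begin{itemize}
\item Let $|\arg\sigma|<\pi$ and $\delta=\pm\sigma$. On the ray $t=\sigma s$, $s\ge0$, take $D=\sigma\sqrt{1+s^2}$, and let $S$ be the solution with $S(0)=0$, $S'(0)=1$.
\item Let $|\arg\tau|<\pi$ and $\delta=-i\tau$. On the ray $t=\tau s$, $s>1$, take $D=\tau\sqrt{s^2-1}$, and let $F$ be the solution with $F\sim t-\tau$ as $t\to\tau$.
\end{itemize}
In the variable $\sqrt{t-\tau}$ the point $\tau$ is a regular singular point with exponents $0$ and $2$. So $F$ exists and is a convergent power series in $\sqrt{t-\tau}$. We continue $S$ and $F$ along their rays to $|t|=\eta$, and then along this circle to $\arg t=0$. Their values at $t=\eta$ are holomorphic in $\sigma$ and $\tau$.

The proof of Theorem~\ref{thm:gen} uses the next four lemmas. The first is a form of the Liouville--Green estimate.

\begin{Lemma}\label{lem:LG}
Let $y_{ss}=(\Lambda^2q+e)y$ on a real interval, where $q>0$ is $C^2$, $e$ is continuous, $\Lambda\ne0$ and $\Re\Lambda\ge0$. Integrating from an initial point $s_0$, put
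\[
\zeta=\int q^{1/2}|ds|,\qquad \mathcal V=\frac1{|\Lambda|}\int\Big(|e|q^{-1/2}+q^{-1/4}|(q^{-1/4})_{ss}|\Big)|ds| .
\]
Let $Y=q^{1/4}y$ and $u_\pm=\frac12(Y\pm Y_\zeta/\Lambda)$, and let $u_\pm^0$ be the values at $s_0$. Then
\[
|e^{-\Lambda\zeta}u_+-u_+^0|+|e^{-\Lambda\zeta}u_--e^{-2\Lambda\zeta}u_-^0|\le(e^{\mathcal V}-1)(|u_+^0|+|u_-^0|).
\]
\end{Lemma}

\begin{proof}
We have $Y_{\zeta\zeta}=(\Lambda^2+\Omega)Y$ with $\Omega=e/q-q^{-3/4}(q^{-1/4})_{ss}$. Therefore
\[
\frac{du_\pm}{d\zeta}=\pm\Lambda u_\pm\pm\frac{\Omega}{2\Lambda}(u_++u_-).
\]
The integral equations for $e^{-\Lambda\zeta}u_\pm$ have kernels bounded by $|\Omega/2\Lambda|$, and Gronwall's inequality gives the estimate.
\end{proof}

\begin{Lemma}\label{lem:asy}
\textup{(a)} For $\delta>0$ let $\chi$ solve \eqref{eq:att} with $\chi(0)=\delta^{3/4}$ and $\chi'(0)=i\delta^{-3/4}$. As $\delta\to0$ we have $e^{-iB/\sqrt\delta}\chi\to\chi_*$, with derivatives, on $(0,\eta]$. Also $|\chi|\le CD^{3/4}$ on $[0,\eta]$, and
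\[
D^{-3/4}\chi=\exp\Big(i\int_0^tD^{-3/2}\Big)+o(1)\qquad\text{uniformly on }[0,\delta].
\]

\textup{(b)} Let $c_0=1/(2\sqrt\pi)$. As $\sigma,\tau\to0$ in closed subsectors of $|\arg|<\pi$, we have at $t=\eta$, uniformly,
\[
S=\tfrac12\sigma^{3/4}e^{B/\sqrt\sigma}(\psi_*+o(1)),\qquad F=c_0\tau^{3/2}e^{\sqrt2B/\sqrt\tau}(\psi_*+o(1)).
\]
The same relations hold with $S',F',\psi_*'$ in place of $S,F,\psi_*$.

\textup{(c)} Let $0<\mu<\pi/2$, $\arg\tau=\pm(\pi-\mu)$, $\sigma=e^{\mp i\pi/2}\tau$ and $\delta=-i\tau=\pm\sigma$. Then, as $\tau\to0$,
\[
\frac{F'(\eta)}{F(\eta)}-\frac{S'(\eta)}{S(\eta)}=\frac{\pm2i+o(1)}{\psi_*(\eta)^2}\,e^{-2\sqrt2B/\sqrt\tau}.
\]
\end{Lemma}

\begin{proof}
We begin with $S$. On the ray $t=\sigma s$ the equation is that of Lemma~\ref{lem:LG}, with
\[
\Lambda=\sigma^{-1/2},\qquad q=(1+s^2)^{-3/2},\qquad e=\sigma^{-1}(h-1)q+\sigma^2g,\qquad s_0=0 .
\]
Since $|h-1|\le C|\sigma|(1+s)$, we get $\mathcal V\le C(|\sigma|+|t|)^{1/2}$. The initial values are $u_\pm^0=\pm\sigma^{3/2}/2$. For fixed $|t|>0$ and $\sigma\to0$,
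\[
\Lambda\zeta=\frac B{\sqrt\sigma}-\frac2{\sqrt t}+o(1),\qquad q^{-1/4}\sim(t/\sigma)^{3/4},\qquad e^{-2\Lambda\zeta}\to0 .
\]
So $2\sigma^{-3/4}e^{-B/\sqrt\sigma}S$ and its derivative are bounded at $|t|=\eta$. Take any sequence $\sigma\to0$ along which they converge and $\arg\sigma$ converges. The limit solves the equation with $\delta=0$, and on the limiting ray it equals $t^{3/4}e^{-2/\sqrt t}(1+O(|t|^{1/2}))$. Hence it is $\psi_*$. Continuation along the circle is continuous at $\delta=0$, so the formula for $S$ follows.

The same argument with $t=\delta s$, $\Lambda=i\delta^{-1/2}$, $u_+^0=\delta^{3/4}$ and $u_-^0=0$ proves (a).

For $F$ we treat two parts of the ray $t=\tau s$ together. On $s>1$ put $y=F/\tau$ and $\Lambda=\tau^{-1/2}$. In the situation of (c), the branch of $D$ on the sector between the rays through $\sigma$ and $\tau$ equals $\sigma\sqrt{1-s^2}$ on the segment $0\le s<1$. On this segment put $y=-F/\tau$ and $\Lambda=e^{\pm3\pi i/4}\tau^{-1/2}$, so that $\Lambda^2=-1/\sigma$. In both cases $|\arg\Lambda|$ stays below $\pi/2$ by a fixed amount, and
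\[
y_{ss}=(\Lambda^2hq+\tau^2g)y,\qquad q=|s^2-1|^{-3/2},\qquad y\sim|s-1|\quad(s\to1).
\]
Measure $\zeta$ from $s=1$, so that $|s-1|\sim\zeta^4/32$. As a function of $\xi=|\Lambda|^4|s-1|$, the quantity $z=|\Lambda|^4y$ solves the Volterra equation
\[
z(\xi)=\xi+\int_0^\xi(\xi-\xi_1)\,\kappa(\xi_1)\,\xi_1^{-3/2}z(\xi_1)\,d\xi_1,
\]
where $\kappa=2^{-3/2}\Lambda^2/|\Lambda|^2+o(1)$ on bounded intervals. For constant $\kappa$ the solution is $(2\kappa)^{-1}\xi^{1/2}I_2(4\kappa^{1/2}\xi^{1/4})$, with $I_2$ the modified Bessel function. Hence, at $|\Lambda|\zeta=R$ with $R$ fixed,
\[
Y=2^{-1/2}\Lambda^{-2}\zeta^{1/2}\big(I_2(\Lambda\zeta)+o(1)\big),
\]
and this may be differentiated. We have $I_2(z)=(2\pi z)^{-1/2}e^z(1+O(1/z))$ in closed subsectors of $|\arg z|<\pi/2$. Beyond the point $|\Lambda|\zeta=R$ we apply Lemma~\ref{lem:LG}, with $\mathcal V\le C/R+C(|\tau|+|t|)^{1/2}$. This gives
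\[
(u_+,u_-)=c_0\Lambda^{-5/2}e^{\Lambda\zeta}\Big[(1,0)+O\big(R^{-1}+|t|^{1/2}\big)+o(1)\Big],
\]
where $R$ is arbitrarily large. Evaluating beta integrals,
\[
\int_1^\infty\frac{ds}{(s^2-1)^{3/4}}=\sqrt2B,\qquad \int_0^1\frac{ds}{(1-s^2)^{3/4}}=B .
\]
On $s>1$, the limit argument used for $S$ now gives the formula for $F$ in (b). On the segment we obtain
\[
F(0)=-c_0\,e^{\mp15\pi i/8}\,\tau^{9/4}\exp\big(Be^{\pm3\pi i/4}\tau^{-1/2}\big)(1+o(1)).
\]
The Wronskian $F'S-FS'$ is constant and equals $-F(0)$. So the left side in (c) is $-F(0)/(F(\eta)S(\eta))$. Insert (b), with $\sigma^{-3/4}=e^{\pm3\pi i/8}\tau^{-3/4}$ and $\sigma^{-1/2}=e^{\pm\pi i/4}\tau^{-1/2}$. The powers of $\tau$ cancel, and the constant phase is $e^{\mp3\pi i/2}=\pm i$. Since $e^{\pm3\pi i/4}-e^{\pm\pi i/4}=-\sqrt2$, we obtain (c).
\end{proof}

For real $\delta\ne0$ consider \eqref{eq:rep} on $[-\eta,\eta]$ with $D>0$. Let $Z$ be the solution with $Z(0)=1$ and $Z'(0)=0$, and put
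\[
w=\frac{S'(\eta)}{S(\eta)},\qquad v=-\frac{S'(-\eta)}{S(-\eta)},\qquad w^Z=\frac{Z'(\eta)}{Z(\eta)},\qquad v^Z=-\frac{Z'(-\eta)}{Z(-\eta)} .
\]
Thus $v$ is the function $w$ of the reflected equation. By Lemma~\ref{lem:asy}(b), $w$ and $v$ have limits $w_0$ and $v_0$ as $\delta\to0$. In the next two lemmas, $\Theta(\delta,w,v)$ is a polynomial in $(w,v)$ whose coefficients are holomorphic at $\delta=0$, and $f(\delta)=\Theta(\delta,w(\delta),v(\delta))$.

\begin{Lemma}\label{lem:gevrey}
The differences $w-w^Z$ and $v-v^Z$ are exponentially small. The functions $w$ and $v$ have asymptotic power series $\hat w$ and $\hat v$ as $\delta\to0$ through real values of either sign. If the formal series $\Theta(\delta,\hat w,\hat v)$ is zero, then $f$ is exponentially small for both signs of $\delta$.
\end{Lemma}

\begin{proof}
Let $p$ run over small negative powers of $2$. For complex $|\delta|\le p/K$, let $w_p(t,\delta)$ solve
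\[
w_p'=V-w_p^2\quad\text{on }[p,\eta],\qquad w_p(p)=p^{-3/2}.
\]
The function $\omega=t^{3/2}w_p$ satisfies $t^{3/2}\omega'=t^3V-\omega^2+\frac32t^{1/2}\omega$. By \eqref{eq:V} and $\eta\le1/16$, this vector field points inward on the circle $|\omega-1|=1/2$. So $w_p$ exists, is holomorphic in $\delta$, and satisfies $|t^{3/2}w_p-1|\le1/2$.

Any two solutions of the Riccati equation satisfy $(w_1-w_2)'=-(w_1+w_2)(w_1-w_2)$. It follows that
\[
|w_p-w_{p/2}|\le Ce^{-c/\sqrt p}\qquad\text{at }t=\eta,\quad|\delta|\le p/(2K).
\]
Next let $\delta$ be real, with $p/(8K)<|\delta|\le p/(4K)$. Since $V>0$, the Riccati solutions $S'/S$ and $Z'/Z$ are positive, and at $t=p$ they are at most $1/p+\int_0^pV=O(p^{-2})$. The same identity shows that $w$ and $w^Z$ are within $Ce^{-c/\sqrt p}$ of $w_p(\eta,\delta)$. Define $v_p$ in the same way for the reflected equation. This proves the first assertion.

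Put $f_p=\Theta(\delta,w_p,v_p)|_{t=\eta}$. These functions are holomorphic and uniformly bounded on the discs $|\delta|\le p/K$. In the two ranges of $\delta$ just used, $|f_p-f_{p/2}|$ and $|f-f_p|$ are, respectively, $O(e^{-c/\sqrt p})$. By Cauchy's estimates, the Taylor coefficients $f_{p,n}$ converge as $p\to0$ to numbers $\hat f_n$, and
\begin{equation}\label{eq:coef}
|f_{p,n}-\hat f_n|\le C\Big(\frac{2K}p\Big)^n\sum_{j\ge0}2^{jn}e^{-c\,2^{j/2}/\sqrt p}\le C\Big(\frac{2K}p\Big)^ne^{-c/(2\sqrt p)} .
\end{equation}
The last inequality holds for $n\le c'/\sqrt p$, if $c'>0$ is small enough.

Fix $N$, and sum Cauchy's estimates for the Taylor remainders of the differences $f_{p'}-f_{p'/2}$ over $p'\ge2p$. This shows that the remainder of order $N$ of $f_p$ is at most $C_N|\delta|^N$ on $|\delta|\le p/(4K)$, with $C_N$ independent of $p$. Together with \eqref{eq:coef}, this gives $f\sim\sum\hat f_n\delta^n$. The choices $\Theta=w$ and $\Theta=v$ give $\hat w$ and $\hat v$. By uniqueness of asymptotic series, $\sum\hat f_n\delta^n=\Theta(\delta,\hat w,\hat v)$.

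Suppose this series is zero, and let $|\delta|\le p/(4K)$. By \eqref{eq:coef}, the terms of $f_p$ with $n\le c'/\sqrt p$ contribute $O(e^{-c/(2\sqrt p)})$. The remaining terms contribute $O(4^{-c'/\sqrt p})$. Hence $f$ is exponentially small.
\end{proof}

\begin{Lemma}\label{lem:stokes}
If $\Theta(\delta,\hat w,\hat v)=0$, then
\begin{equation}\label{eq:stokes}
\frac{\Theta_w(0,w_0,v_0)}{\psi_*(\eta)^2}+\frac{\Theta_v(0,w_0,v_0)}{\tilde\psi_*(\eta)^2}=0 .
\end{equation}
In particular, the series $\hat w$ diverges.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:asy}(b), the functions $f_\pm(\sigma)=f(\pm\sigma)$, $\sigma>0$, extend to bounded holomorphic functions for small $\sigma$ with $|\arg\sigma|\le3\pi/4$. By Lemma~\ref{lem:gevrey} they are $O(e^{-c/\sqrt\sigma})$ for $\sigma>0$. Put $\Lambda=\sigma^{-1/2}$. The product $f_\pm\exp(ce^{i\pi/8}\Lambda)$ is bounded on both edges of the sector $0\le\arg\Lambda\le3\pi/8$. By the Phragm\'en--Lindel\"of principle \cite[Chapter V]{Ti} it is bounded inside. Arguing in the same way in the conjugate sector, we get, with $c_1=c\sin(\pi/8)$,
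\begin{equation}\label{eq:PL}
|f_\pm(\sigma)|\le Ce^{-c_1/\sqrt{|\sigma|}}\qquad\text{for }|\arg\sigma|\le\pi/2 .
\end{equation}

Fix $\mu\in(0,\pi/2)$ with $2\sqrt2B\sin(\mu/2)<c_1$. Let $w^F(\tau)=F'(\eta)/F(\eta)$, and let $v^F(\tau)$ be the same quantity for the reflected equation. Define
\[
\Xi(\tau)=e^{2\sqrt2B/\sqrt\tau}\,\Theta\big(-i\tau,w^F(\tau),v^F(\tau)\big),\qquad|\arg\tau|\le\pi-\mu .
\]
On the edge $\arg\tau=\pm(\pi-\mu)$, compare the last factor with $f_\pm(e^{\mp i\pi/2}\tau)$. By Taylor's formula, Lemma~\ref{lem:asy}(c) and \eqref{eq:PL}, $\Xi$ tends along this edge to $\pm2i$ times the left side of \eqref{eq:stokes}.

By Lemma~\ref{lem:asy}(b), $\Xi$ is holomorphic and of exponential type in the variable $\tau^{-1/2}$, in a sector of opening less than $\pi$. It is bounded on the edges, hence bounded in the sector. By Lindel\"of's theorem \cite[Chapter V]{Ti}, a bounded holomorphic function that has limits along both edges of a sector has equal limits there. This proves \eqref{eq:stokes}.

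If $\hat w$ converged, then $\Theta=w-\hat w(\delta)$ would violate \eqref{eq:stokes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
\emph{Step 1: the trace.} Put $\chi_-(t)=\overline{\tilde\chi_*(-t)}$ for $-\eta\le t<0$. Lemma~\ref{lem:asy}(a), applied to the reflected equation, gives $e^{iB/\sqrt\delta}\chi\to\chi_-$ there. We identify solutions with their Cauchy data. Both $\chi_*$ and $\chi_-$ satisfy $\Im(\bar\psi\psi')=1$, so
\begin{equation}\label{eq:ab}
E(0)\chi_*=\alpha\chi_-+\beta\bar\chi_-,\qquad|\alpha|^2-|\beta|^2=1 .
\end{equation}
Consequently $EN_-\chi=\alpha e^{2iB/\sqrt\delta}\chi+\beta\bar\chi+o(1)$ at $t=-\eta$. The basis $\chi,\bar\chi$ is bounded there and has constant Wronskian. This gives \eqref{eq:trace}, with $\alpha=e^{-i\phi}/\cos\gamma$ and $|\beta|=\tan\gamma$.

\emph{Step 2: the alternation.} In the original variables put $d=(\delta^2+t^2k)^{1/2}$. Near $t=0$ we have $\partial_\delta a=-3\delta b\,d^{-5}+O(d^{-3})$, and elsewhere $\partial_\delta a$ is bounded. Up to a real factor, a nonzero real solution $x$ corresponds to $\Re(z\chi)$ with $|z|=1$. By Lemma~\ref{lem:asy}(a), the negative term $-3\delta b\,d^{-5}$ contributes at most $-c\delta^{-3/2}$ to $\int\partial_\delta a\,x^2dt$, and the other terms contribute $O(\delta^{-1/2})$. Therefore, for small $\delta$ and all such $x$,
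\[
\int_{-T/2}^{T/2}\partial_\delta a\,x^2\,dt<0 .
\]
So Lemma~\ref{lem:floquet} of the Appendix applies with the parameter $-\delta$. Elliptic intervals, each containing one zero of $\Delta$, alternate with gaps.

Put $\Psi=L/\sqrt\delta-\phi$. By \eqref{eq:trace}, the zeros of $\Delta$ satisfy $\Psi=(n+\frac12)\pi+o(1)$. There is at least one for each large $n$, because $\Delta$ changes sign. There is at most one, because $|\Delta|$ reaches $2$ between any two zeros. The endpoints of the gap between consecutive zeros satisfy $|\cos\Psi|=\cos\gamma+o(1)$, and if $\gamma>0$ the gap contains the point $\Psi=n\pi$. This gives the asymptotics of $\delta_n^\pm$.

\emph{Step 3: the gaps are open.} Suppose that $M=\pm I$, that is $N_-=\pm E^{-1}$, along a sequence $\delta_j\downarrow0$. Let $\Gamma_-$ and $\Gamma_+$ be the transfer matrices from $\eta$ to $-\eta$ along the upper semicircle, starting with \eqref{eq:att} and \eqref{eq:rep}, respectively. They are holomorphic at $\delta=0$, and each ends with the other equation.

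The product $N_+\Gamma_-N_-\Gamma_+$ is the monodromy along the boundary of the upper half-disc, traversed twice. This loop goes twice around $i\delta$ and does not enclose $-i\delta$. It therefore fixes the solution that is a power series in $\sqrt{t-i\delta}$. Since the product has determinant one, its trace is $2$. Hence
\begin{equation}\label{eq:key}
\tr(GN_+)=\pm2\quad\text{at }\delta=\delta_j,\qquad\text{where }G=\Gamma_-E^{-1}\Gamma_+ .
\end{equation}
The matrix $G$ is holomorphic at $\delta=0$, and $\det G=1$. Define
\[
\Theta(\delta,w,v)=\det\left(\binom{1}{-v},\ G(\delta)\binom1w\right).
\]
Expressing $N_+$ through the solutions $Z$ and $S$, we find
\[
\tr(GN_+)=Z(\eta)\,|S(-\eta)|\,\Theta(\delta,w^Z,v)+Z(-\eta)\,S(\eta)\,\Theta(\delta,w,v^Z).
\]
Here $Z(\pm\eta)\ge1$, and $S(\eta)$ and $|S(-\eta)|$ are exponentially large by Lemma~\ref{lem:asy}(b). By \eqref{eq:key} and Lemma~\ref{lem:gevrey}, $\Theta(\delta,w,v)$ is exponentially small along $\delta_j$. Its asymptotic series must then vanish:
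\[
\Theta(\delta,\hat w,\hat v)=0 .
\]

The series $\hat w$ and $\hat v$ are real, so the same identity holds with $G$ replaced by $G^*(\delta)=\overline{G(\bar\delta)}$. Thus $G\binom1{\hat w}$ and $G^*\binom1{\hat w}$ are both proportional to $\binom1{-\hat v}$, and $\hat w$ is a root of the polynomial
\[
w\mapsto\det\left(G\binom1w,\ G^*\binom1w\right).
\]
By Puiseux's theorem, a formal root of a nonzero polynomial with convergent coefficients converges. Since $\hat w$ diverges, the polynomial is zero. So $G^{-1}G^*$ is scalar, and $G^*=\pm G$.

If $G^*=-G$, then $\tr(GN_+)$ is purely imaginary for real $\delta$, contrary to \eqref{eq:key}. If $G^*=G$, then $G(0)\binom1{w_0}=\lambda\binom1{-v_0}$ with $\lambda$ real and nonzero. Using $\det G=1$, we get $\Theta_w=1/\lambda$ and $\Theta_v=\lambda$ at $(0,w_0,v_0)$. These have the same sign, contrary to \eqref{eq:stokes}.

Therefore $M\ne\pm I$ for all small $\delta>0$. By Lemma~\ref{lem:floquet}, all gaps close to $\delta=0$ are open.
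\end{proof}

\section{Stability of the equilibrium $P_1$ in the curved Sitnikov problem}\label{sec:stab}

\begin{Theorem}\label{thm:sit}
For every $\eps\in[0,1)$ there is a sequence
\[
\frac1{1+\eps}<r_0^+<r_1^-\le r_1^+<r_2^-\le r_2^+<\cdots\to r_*=\frac2{1+\eps}
\]
with the following properties.
\begin{enumerate}
\item[(i)] $P_1$ is hyperbolic on $(0,r_0^+)$ and on each interval $(r_n^-,r_n^+)$. It is elliptic on each interval $(r_{n-1}^+,r_n^-)$, and parabolic at the points $r_n^\pm$.
\item[(ii)] We have $r_n^-<r_n^+$ for all but finitely many $n$.
\item[(iii)] There are $\gamma=\gamma(\eps)\in[0,\pi/2)$ and $\phi=\phi(\eps)\in\mathbb R$ such that
\[
2-(1+\eps)r_n^\pm=\frac{L^2}{(n\pi+\phi\pm\gamma+o(1))^2},\qquad L=\frac{\Gamma(1/4)^2\sqrt{m(r_*)}}{2\sqrt{2\pi}\;\dot\theta(0)} .
\]
The proportion of $(r,r_*)$ occupied by elliptic values tends to $1-2\gamma/\pi>0$ as $r\to r_*$.
\item[(iv)] $P_1$ is Lyapunov stable for the nonlinear system \eqref{eq:H} if and only if
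\[
r\in\bigcup_{n\ge1}\,(r_{n-1}^+,\,r_n^-].
\]
\item[(v)] If $\eps=0$, then $r_n^-<r_n^+$ for every $n\ge1$, and $\gamma>0$.
\end{enumerate}
\end{Theorem}

For $\eps=0$ the words elliptic and parabolic refer to the period $T=\pi$. We do not have closed formulas for $\gamma$ and $\phi$, and for $\eps>0$ our proof gives no bound on the number of closed gaps.

\subsection{Linear stability}
We prove (i)--(iii). If $r\le1/(1+\eps)$, then $b_\pm\le0$ and $b_++b_-=-2$. Hence $a<0$ and $\Delta>2$. The quadratic part of \eqref{eq:H} is $H_2=\frac12(mp^2+Ax^2)$, and
\[
\partial_rH_2=\tfrac12\big(m'p^2+(1+\eps\cos u)A_\varrho\,x^2\big).
\]
By Lemma~\ref{lem:mono}, Lemma~\ref{lem:floquet} applies on the whole interval $(0,r_*)$. By \eqref{eq:near}, Theorem~\ref{thm:gen} applies with $h_0=m(r_*)/(4\dot\theta(0)^2)$. Together they give (i), (ii) and the formula in (iii), after a multiple of $\pi$ is added to $\phi$ to match the numbering.

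In terms of $\delta$, the $n$-th gap and the next elliptic interval have lengths $2L^2(n\pi)^{-3}$ times $2\gamma+o(1)$ and $\pi-2\gamma+o(1)$, respectively. This gives the limiting proportion. \qed

\subsection{Lyapunov stability}
We prove (iv). Hyperbolic equilibria are unstable, so we may assume $|\Delta|\le2$. The canonical change $X=2\sin(x/2)$, $Y=p/\cos(x/2)$ turns \eqref{eq:H} into
\[
H=\frac m2\Big(1-\frac{X^2}4\Big)Y^2-\sum_\pm(D_\pm^2+b_\pm X^2)^{-1/2}.
\]
This function is even in $(X,Y)$, its quadratic part is still $H_2$, and its quartic part is
\[
H_4=-\frac m8X^2Y^2-\frac38\Big(\frac{b_+^2}{D_+^5}+\frac{b_-^2}{D_-^5}\Big)X^4 .
\]
Since $b_++b_-=-2$, we have $H_4<0$ whenever $X\ne0$. Let $\Phi(t)$ be the fundamental matrix of the linearized system, with $\Phi(0)=I$. For each $k\ge1$, the quartic form
\[
\mathcal K_k(z)=\int_0^{kT}H_4(t,\Phi(t)z)\,dt
\]
is then negative definite. By variation of constants, the period map $\mathcal P$ satisfies
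\begin{equation}\label{eq:P}
\mathcal P^k(z)=M^k\big(z+J\nabla\mathcal K_k(z)+O(|z|^5)\big),\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Stability for $\mathcal P$ is equivalent to stability for $\mathcal P^k$. There are three cases.

Suppose that $M$ is elliptic and $M^k\ne I$ for $k\le4$. In symplectic coordinates in which $M$ is a rotation, the first Birkhoff coefficient of \eqref{eq:P} is a nonzero multiple of the mean of $\mathcal K_1$ over the unit circle. It does not vanish, so $P_1$ is stable by Theorem~\ref{thm:maps}(a).

Suppose that $M^k=I$ for some $k\le4$. This covers the remaining elliptic values and the closed gaps. The generating function of $\mathcal P^k$ is $\mathcal K_k+O(|z|^6)$. It has a strict maximum, so $P_1$ is stable by Theorem~\ref{thm:maps}(b).

Finally, suppose that $M=\pm\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ with $\nu\ne0$, in suitable symplectic coordinates $(x,y)$. The generating function of $\mathcal P^2$ is
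\[
W(x,y_1)=\nu y_1^2+\mathcal K_2(x,y_1)+O(|(x,y_1)|^6).
\]
It has a strict maximum if $\nu<0$. If $\nu>0$, it takes opposite signs on the two axes. By Lemma~\ref{lem:floquet}, $\nu<0$ at the left endpoint of an open gap, while $\nu>0$ at the right endpoint and at $r_0^+$. Theorem~\ref{thm:maps}(b) gives stability at the former and instability at the latter points. \qed

\subsection{The case $\eps=0$}\label{sec:circ}
We first express $\gamma$ in a convenient way, for any $\eps$. For $\omega>0$ let $\chi$ solve \eqref{eq:lin} with $\chi(0)=\omega^{-1/2}$ and $\dot\chi(0)=i\omega^{1/2}$, and put
\[
j=\Re(\bar\chi\dot\chi)=\tfrac12\tfrac{d}{dt}|\chi|^2 .
\]
Since $a$ is even, so is $|\chi|^2$. If $M=\pm I$, then $|\chi|^2$ is also $T$-periodic, and hence $j(T/2)=0$.

Now let $r\to r_*$ with $\omega^2/a(0)\to1$. We write $\chi_*$ and $\chi_-$ also for the limit solutions of Section~\ref{sec:gen} expressed in the original variables. By Lemma~\ref{lem:asy}(a), $j\to j_*=\Re(\bar\chi_*\dot\chi_*)$ on $(0,T/2]$. By evenness, $\chi_-(t)=\overline{\chi_*(-t)}$. Taking the Wronskian of \eqref{eq:ab} with $\chi_-$ at the middle of the period, we obtain
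\begin{equation}\label{eq:gamma}
\tan\gamma=|\beta|=|j_*(T/2)| .
\end{equation}

\begin{Lemma}\label{lem:convex}
Let $\eps=0$. The set of $t\in[0,\pi/2]$ where $a>0$ is either empty or an interval $[0,t_1)$ with $t_1<\pi/2$. On $(0,t_1)$ we have $\dot a<0$, and $f=a^{-1/2}$ satisfies $\ddot f>0$.
\end{Lemma}

\begin{proof}
Here $\varrho=r$ and $c=\cos t$. Since $a<0$ where $rc\le1$, assume $rc>1$. Put $A_\pm=b_\pm/D_\pm^3$ and $y_\pm=b_\pm/D_\pm^2$. Then
\[
\partial_cA_\pm=\pm rD_\pm^{-3}(1+6y_\pm),\qquad\partial_c^2A_\pm=12r^2D_\pm^{-5}(1+5y_\pm).
\]
We have $y_+>0$, and $y_-\le-1/6$ because $r^2\le2+2rc$. Write $D=D_+\le D_-$ and $y=y_+$. It follows that
\[
A<y/D,\qquad A_c\ge rD^{-3}(1+6y),\qquad A_{cc}\le r^2D^{-5}(14+60y).
\]
In particular $\dot A=-A_c\sin t<0$ for $t>0$, which gives the first assertions. Using $rc>1$ and $D^2\ge r^2\sin^2t$, we get
\[
\ddot A=A_{cc}\sin^2t-cA_c\le r^2D^{-5}(13+54y)\sin^2t .
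\]
Therefore, on $(0,t_1)$,
\[
2A\ddot A\le r^2D^{-6}(26y+108y^2)\sin^2t<3r^2D^{-6}(1+6y)^2\sin^2t\le3\dot A^2 .
\]
This is equivalent to $\ddot f>0$.
\end{proof}

We now prove (v), using a function of Sonin--P\'olya type. If $a(0)\le0$, then $a\le0$ everywhere and $\Delta>2$. Otherwise take $\omega=\sqrt{a(0)}$. We have
\[
\frac{dj}{dt}=|\dot\chi|^2-a|\chi|^2,\qquad\frac{d^2j}{dt^2}+4aj=-\dot a|\chi|^2 .
\]
Since $j$ and its derivative vanish at $t=0$, we get $j>0$ for small $t>0$. On $[0,t_1)$ the function
\[
\mathcal E=f|\dot\chi|^2+f^{-1}|\chi|^2-\dot f\,j
\]
satisfies $\mathcal E(0)=2$ and $\dot{\mathcal E}=-\ddot f\,j$. At a first zero of $j$ in $(0,t_1)$ we would therefore have $\mathcal E<2$. But at such a point $\mathcal E\ge2|\chi\dot\chi|\ge2$, because $\Im(\bar\chi\dot\chi)=1$. So $j>0$ on $(0,t_1)$.

On $[t_1,\pi/2]$ we have $a\le0$, so $j$ is strictly increasing. Thus $j(\pi/2)>0$ and $M\ne\pm I$, and every gap is open.

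Letting $r\to2$ gives $j_*\ge0$ on $(0,\pi/2]$. On $[\pi/3,\pi/2]$ the limit coefficient is negative, so $j_*$ is strictly increasing there. By \eqref{eq:gamma}, $\gamma>0$. This completes the proof of Theorem~\ref{thm:sit}. \qed

\subsection{The case $\eps\ne0$}
Neither assertion of Theorem~\ref{thm:sit}(v) extends to all eccentricities. The reason is that for small $\eps$ the pericenter gives a second close approach to $P_1$.

\begin{Proposition}\label{prop:sharp}
The zeros of $\gamma(\eps)$ in $(0,1)$ are isolated, and they accumulate at $\eps=0$. Moreover, there are arbitrarily small $\eps>0$ such that $r_n^-=r_n^+$ for some $n$.
\end{Proposition}

\begin{proof}
Put $\kappa(\eps)=j_*(\pi)$ for $\eps>0$, so that $\tan\gamma=|\kappa|$. The coefficients $h,g$ in \eqref{eq:att} depend analytically on $\eps$. So does $\chi_*=\chi_*^\eps$, which is given by a uniformly convergent Volterra series. Hence $\kappa$ is analytic on $(0,1)$, and $\chi_*^\eps\to\chi_*^0$ on $(0,\pi)$ as $\eps\to0$. By \eqref{eq:ab} and Theorem~\ref{thm:sit}(v),
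\[
\chi_*^0(t)=\alpha\chi_-^0(t-\pi)+\beta\overline{\chi_-^0(t-\pi)},\qquad\alpha\beta\ne0 .
\]

Set $r=r_*(\eps)$ and let $\eps$ vary. Near $t=\pi$ this family has the form (A2), with $\delta$ replaced by the distance at pericenter, $\delta_1=4\eps/(1+\eps)$. Let $\chi_1$ be the solution with $\chi_1(\pi)=a(\pi)^{-1/4}$ and $\dot\chi_1(\pi)=ia(\pi)^{1/4}$. Put $\Psi=L/(2\sqrt{\delta_1})$, with $L$ taken at $\eps=0$. Lemma~\ref{lem:asy}(a), as used in Step 1, gives $e^{i\Psi}\chi_1(t)\to\chi_-^0(t-\pi)$ on $(0,\pi)$. Therefore
\[
\chi_*^\eps=(\alpha e^{i\Psi}+o(1))\chi_1+(\beta e^{-i\Psi}+o(1))\bar\chi_1 .
\]
Evaluating at $t=\pi$, we get
\[
\kappa(\eps)=-2\Im(\alpha\bar\beta e^{2i\Psi})+o(1).
\]
So $\kappa$ changes sign infinitely often as $\eps\to0$. This proves the first assertion.

Choose small $0<\eps'<\eps''$ with $\kappa(\eps')\kappa(\eps'')<0$. Let $x_1$ and $x_2$ solve \eqref{eq:lin} with Cauchy data $(1,0)$ and $(0,1)$ at $t=0$. The Pr\"ufer angle of $(x_2,\dot x_2/m)$ at $t=\pi$ is continuous in $(\eps,r)$. It is strictly increasing in $r$ by Lemma~\ref{lem:mono}, it is less than $\pi$ for small $r$, and it tends to infinity as $r\to r_*$ by Lemma~\ref{lem:asy}(a). So for each $l\ge1$ it equals $l\pi$ on a continuous curve $r=R_l(\eps)$, and $R_l(\eps)\to r_*$ as $l\to\infty$.

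On this curve $x_2(\pi)=0$, and hence $x_1(\pi)\ne0$. Taking $\omega=\sqrt m\,\delta^{-3/2}$, we have
\[
j(\pi)=\omega^{-1}x_1(\pi)\dot x_1(\pi).
\]
For large $l$ this quantity has opposite signs at $\eps'$ and $\eps''$. At some intermediate $\eps$ we thus have $\dot x_1(\pi)=x_2(\pi)=0$. Since $a$ is even about both $0$ and $\pi$, the solutions $x_1$ and $x_2$ are $2\pi$-periodic. So $M=I$, and a gap is closed.
\end{proof}

\appendix

\section{Floquet theory and area-preserving maps}

A matrix $M\in SL_2(\mathbb R)$ with trace $\Delta$ is elliptic, parabolic or hyperbolic according as $|\Delta|<2$, $|\Delta|=2$ or $|\Delta|>2$. The next lemma is the classical oscillation argument for Hill's equation; compare \cite{MW}.

\begin{Lemma}\label{lem:floquet}
Let $M(\lambda)$ be the monodromy matrix of a periodic quadratic Hamiltonian $H_2$ with one degree of freedom, depending analytically on $\lambda$. Suppose that the integral of $\partial_\lambda H_2$ over a fixed period interval is positive along every nonzero real solution. Then:
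\begin{enumerate}
\item[(a)] $\Delta'\ne0$ wherever $|\Delta|<2$;
\item[(b)] $|\Delta|$ has a strict local maximum wherever $M=\pm I$;
\item[(c)] if $M$ is symplectically conjugate to $\pm\left(\begin{smallmatrix}1&\nu\\0&1\end{smallmatrix}\right)$ with $\nu\ne0$, then $|\Delta|'$ has the sign of $-\nu$.
\end{enumerate}
Consequently the parabolic values are isolated, and $\Delta$ is monotone on each elliptic interval. Two consecutive elliptic intervals are separated either by one point with $M=\pm I$ (a closed gap), or by an interval with hyperbolic interior (an open gap).
\end{Lemma}

\begin{proof}
By variation of constants, $M'=MJQ$ with $Q$ symmetric and positive definite. This form is preserved by symplectic conjugation. If $M=e^{\vartheta J}$, then $\Delta'=-\sin\vartheta\,\tr Q$. If $M=\pm I$, then $\Delta'=0$ and $|\Delta|''=-2\det Q$. In case (c), $|\Delta|'=-\nu Q_{11}$.
\end{proof}

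\begin{Theorem}\label{thm:maps}
Let $\mathcal P$ be an analytic area-preserving map near a fixed point $0\in\mathbb R^2$.

\textup{(a) (Moser; see \cite{SM}.)} Suppose that $0$ is elliptic, that its multipliers are not roots of unity of order at most $4$, and that the first Birkhoff coefficient is nonzero. Then $0$ is Lyapunov stable.

\textup{(b) (Sim\'o \cite{Si}; see also \cite{NO}.)} Suppose that $\mathcal P(x,y)=(x_1,y_1)$ is given by
\[
x_1=x+W_{y_1}(x,y_1),\qquad y_1=y-W_x(x,y_1),
\]
where $W\not\equiv0$ and $W=\nu y_1^2+O(|(x,y_1)|^3)$ for some $\nu\in\mathbb R$. Then $0$ is Lyapunov stable if and only if the generating function $W$ has a strict local extremum at $0$.
\end{Theorem}

\end{document}
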